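\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lecont}{\leq_{\mathrm{cont}}}
\newcommand{\nlecont}{\nleq_{\mathrm{cont}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
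\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Computable embeddings for fields and vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare strongly minimal theories by means of computable embeddings between their classes of models. Our main result is that algebraically closed fields are not computably embeddable in vector spaces. More generally, the models of a strongly minimal theory that interprets an infinite field do not embed in the models of a model complete, locally modular one. We also prove that, for infinite fields $F$ and $k$, the vector spaces over $F$ embed in the vector spaces over $k$ relative to some oracle iff $F$ embeds in a finite extension of $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about effective reductions between classes of countable structures, and about how much algebra such a reduction can detect. The prototype is the \emph{Borel embedding} of Friedman and Stanley~\cite{FS89}. It has two standard effective versions \cite{CCKM04,KMV07}. A \emph{Turing computable embedding} is given by a Turing operator, and a \emph{computable embedding} is given by an enumeration operator. The second notion is the more demanding one, and describing the gap between the two is a recurring problem, see \cite{CKM07,Kal18,GKV18,BGV,BV,BFRSV}.

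Strongly minimal theories are a natural test. Their models are classified by dimension, but their geometries can be very different. The three cases of Zilber's trichotomy are represented by the class $ZS$ of models of $\mathrm{Th}(\mathbb{Z},S)$, the class $VS$ of infinite vector spaces over $\Q$, and the class $ACF$ of algebraically closed fields of characteristic zero. The first geometry is trivial, the second is non-trivial and modular, and the third is not locally modular. Chisholm, Knight, and Miller~\cite{CKM07} proved that neither $VS$ nor $ACF$ is computably embeddable in $ZS$. Thus computable embeddings detect the first dividing line of the trichotomy.

We show that they also detect the second one: \emph{there is no computable embedding of $ACF$ into $VS$}. In fact, if a strongly minimal theory $T$ interprets an infinite field, and a model complete strongly minimal theory $T'$ is locally modular, then the models of $T$ do not embed in the models of $T'$, with any oracle.

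The same method decides which classes of vector spaces embed in each other. For infinite fields $F$ and $k$, the $F$-spaces embed in the $k$-spaces relative to some oracle iff $F$ embeds in a finite extension of $k$. It follows that classes of vector spaces which are all equivalent under Turing computable embeddings realize every countable partial order under computable embeddings.

Our starting point is an idea of Bazhenov, Ganchev, and Vatev \cite[Section~5]{BGV}, who used it for pairs of linear orders. Each fact about the output of an enumeration operator is supported by a finite part of the input. Supports with disjoint domains can be put together in new positions, and the facts which they support survive. From this they deduce that disjoint inputs can share only a few output elements. We prove an exact form of this principle for strongly minimal theories, and then show that it is incompatible with the presence of a field in the input and modularity in the output.

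The paper is arranged as follows. Section~\ref{sect:prelim} fixes the definitions and recalls earlier work. In Section~\ref{sect:intersections} we rearrange supports to find inputs on which an embedding preserves many intersections. Section~\ref{sect:cubes} contains a combinatorial fact about modular geometries. We combine the two for algebraically closed fields in Section~\ref{sect:acf}, and for arbitrary strongly minimal theories interpreting a field in Section~\ref{sect:general}. Section~\ref{sect:vs} treats vector spaces.

\section{Preliminaries}\label{sect:prelim}

Languages are countable, and they are computable whenever computability is at issue. The members of our classes have domains contained in $\omega$. A \emph{basic sentence} is an atomic sentence with constants from $\omega$, or the negation of one. The \emph{diagram} $D(\A)$ consists of the basic sentences with constants from $\A$ which are true in $\A$. An \emph{operator} is a set $\Gamma$ of pairs $(\delta,\varphi)$, where $\delta$ is a finite set of basic sentences of the input language and $\varphi$ is a basic sentence of the output language. We put $\Gamma(X)=\{\varphi \mid (\delta,\varphi)\in\Gamma \text{ for some }\delta\subseteq X\}$.

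\begin{definition}[{cf.\ \cite{CCKM04}}]
We write $\Gamma\colon\K_0\lecont\K_1$, and call the operator $\Gamma$ a \emph{continuous embedding}, if the following hold.
\begin{enumerate}
\item Each $\A\in\K_0$ has an output $\Gamma(\A)\in\K_1$ whose diagram is $\Gamma(D(\A))$.
\item Two members of $\K_0$ are isomorphic exactly when their outputs are.
\end{enumerate}
If $\Gamma$ is also c.e., it is a \emph{computable embedding}, and we write $\K_0\leq_c\K_1$.
\end{definition}

So a continuous embedding is a computable embedding relative to some oracle. If the diagram of the output is instead computed by a Turing operator from $D(\A)$, we obtain Turing computable embeddings and the relation $\leq_{tc}$.

For a theory $T$, the class of its models with domain contained in $\omega$ is denoted by $\Mod(T)$. We write $ACF_\ell$ for the algebraically closed fields of characteristic $\ell$. For a countably infinite field $F$, we write $VS_F$ for the non-zero vector spaces over $F$, with a function symbol for each scalar. Thus $ACF=ACF_0$ and $VS=VS_\Q$.

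All strongly minimal theories are assumed complete. We use the following standard facts, see \cite[Chapters 6 and 8]{Mar02}. Algebraic closure is a pregeometry on each model, and two models are isomorphic iff they have the same dimension. An infinite closed subset of a model is an elementary substructure. If $A$ and $A'$ are closed sets containing a closed set $C$, then any bijection between their bases over $C$ extends to an elementary map of $A$ onto $A'$ which fixes $C$ pointwise.

A pregeometry with closure $\cl$ and rank $\rk$ is \emph{modular} if
\begin{equation}\label{eq:modular}
\rk(X\cup Y)=\rk X+\rk Y-\rk(\cl X\cap\cl Y)
\end{equation}
for all finite $X$ and $Y$. A strongly minimal theory is \emph{locally modular} if, in its models, the pregeometry $X\mapsto\acl(X\cup W)$ is modular for every set $W$ of positive dimension. This includes the trivial theories and the theories of vector spaces.

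We also need Neumann's Lemma \cite[Section 4.2]{Hod93}: if a group acts transitively on an infinite set, and $X$, $Y$ are finite subsets of this set, then some element of the group moves $X$ to a set disjoint from $Y$.

\subsection{Further background}\label{subsect:background}

Turing computable embeddings do not see the distinctions that interest us. The following well-known argument shows that $ACF_\ell\leq_{tc}VS_k$ and $VS_F\leq_{tc}VS_k$ for all infinite computable fields $F$ and $k$. List the input in increasing order as $a_0,a_1,\dots$, and build a space with generators $b,b_0,b_1,\dots$. When $a_i$ is found to be algebraic over its predecessors, declare $b_i$ to be a multiple of $b$. Choose the scalar so that the finitely many vectors built so far stay distinct. The dimension of the output is one more than that of the input.

This construction is not monotone: adding a small number to the input can kill a generator. That some such defect is unavoidable for embeddings of $VS$ into $ZS$ was shown in \cite{CKM07}, in answer to a question from \cite{CCKM04}. The general theorem of \cite{CKM07} is the closest earlier result to ours. It concerns a model complete strongly minimal target theory which has a certain property related to triviality, and a source theory which lacks it. Vector spaces lack this property, so they cannot serve as the target. This leaves the following question, which to our knowledge has remained open.

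\begin{problem*}
Is there a computable embedding of $ACF$ into $VS$?
\end{problem*}

Later work on the gap between $\leq_c$ and $\leq_{tc}$ includes results on structures with a congruence relation \cite{GKV18,BFRSV} and on pairs of linear orders \cite{BGV,BV}. In particular, \cite{BFRSV} proves a pullback theorem for positive formulas and uses it to answer a question of Kalimullin discussed in \cite{BGV}. Our arguments are geometric and do not use pullback theorems.

\section{Intersections of outputs}\label{sect:intersections}

From now on, except where we construct an embedding, $T$ and $T'$ are strongly minimal, $T'$ is model complete, and $\Gamma\colon\Mod(T)\lecont\Mod(T')$. Let $\Omega$ be the countable model of $T$ of infinite dimension. We assume that $\Omega$ has an infinite closed subset $C_0$ of finite dimension. A \emph{flat} is a closed set of finite dimension containing $C_0$. Every flat is an elementary substructure of $\Omega$. We also assume:
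\begin{equation}\tag{$\dagger$}
\text{every flat $C$ is contained in a flat $E$ such that $E\setminus C$ is infinite.}
\end{equation}
Both assumptions clearly hold for $ACF_\ell$ and $VS_F$.

A \emph{naming} is an injective partial map $p$ from $\Omega$ to $\omega$. It is \emph{total} if its domain is $\Omega$. Let $D(p)$ be the set of basic sentences with constants from $\ran p$ which hold in $\Omega$ when each constant $p(a)$ is read as $a$. If $\sigma$ is an elementary map defined on $\dom p$, then $D(p\sigma^{-1})=D(p)$. We write $\Gamma(p)$ for $\Gamma(D(p))$, and $u\in\Gamma(p)$ if the sentence $u=u$ belongs to $\Gamma(p)$.

If $A$ is a flat or $A=\Omega$, and $g$ is a naming defined on $A$, then $\Gamma(g\res A)$ is the diagram of a model $\Gamma_g(A)$ of $T'$. This model depends only on $g\res A$. By monotonicity and model completeness, $A\subseteq B$ implies $\Gamma_g(A)\preceq\Gamma_g(B)$. In particular, $\Gamma_g(A)$ is closed in $\Gamma_g(B)$. Since $\Gamma$ preserves and reflects isomorphism, there is a strictly increasing function $f$ such that
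\[\dim\Gamma_g(A)=f(\dim A)\]
for all flats $A$. Its values are finite, because it is strictly increasing. After enlarging $C_0$, we may suppose that $f(\dim C_0)\geq1$.

Model completeness has one more consequence. If $u\in\acl(\bar v)$ in $\Gamma_g(A)$, then this is witnessed by an existential formula. Hence there is a finite $\delta\subseteq D(g\res A)$ such that $u\in\acl(\bar v)$ in the output of \emph{every} input whose diagram contains $\delta$.

\begin{definition}
A \emph{frame} is a pair $(p,N)$, where $p$ is a naming whose domain lies in a flat, and $N\subseteq\omega$ is infinite and disjoint from $\ran p$.
\begin{enumerate}
\item A naming $g\supseteq p$ \emph{respects} the frame if $\ran(g\setminus p)\subseteq N$. If in addition $g\setminus p$ is finite, then $g$ is a \emph{condition}.
\item A frame $(p',N')$ \emph{refines} $(p,N)$ if $p'$ respects $(p,N)$ and $N'\subseteq N$.
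\item A flat $C\supseteq\dom p$ \emph{has room} for the frame if either $p$ is finite, or $\Omega$ is a vector space over an infinite field and $\dom p$ is a proper subspace of $C$.
\end{enumerate}
\end{definition}

The second alternative in (3) is needed only in Section~\ref{sect:vs}. Note that if $C$ has room, then so does every larger flat.

Fix a frame $(p,N)$. We first observe that a finite support can be moved into a smaller model. For vector spaces this observation is already used in \cite{CCKM04}.

\begin{proposition}\label{prop:move}
Suppose that $C$ has room, $q$ is a condition, and $\delta\subseteq D(q)$ is finite. Then there is a condition $q'\supseteq q\res C$ such that $\dom q'\subseteq C$, $\ran q'=\ran q$, and $\delta\subseteq D(q')$.
\end{proposition}
\begin{proof}
Let $\bar b$ list $\dom q\setminus C$. Read $\delta$ as a formula $\theta(\bar b)$ with parameters from $C$. Add to $\theta$ that the entries of $\bar b$ are distinct and lie outside the finite set $C\cap\dom(q\setminus p)$. It suffices to satisfy $\theta$ by a tuple from $C\setminus\dom p$. If $p$ is finite, this is possible because $C\preceq\Omega$.

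In the other case, $\theta$ is a conjunction of linear equations and inequations. Let $z_1,\dots,z_n$ be a basis over $C$ of the span of $C$ and $\bar b$, and choose $c\in C\setminus\dom p$. For a scalar $t$, let $\pi_t$ be the linear map which fixes $C$ and sends $z_j$ to $t^jc$. It preserves all equations. If $v\notin C$ lies in its domain, then $\pi_t(v)=c'+P(t)c$, where $c'\in C$ and $P$ is a non-constant polynomial. So $\pi_t(v)\in\dom p$, and in particular $\pi_t(v)=0$, holds for only finitely many $t$. Hence $\pi_t(\bar b)$ is as required for all but finitely many $t$.
\end{proof}

The next definition is modelled on the forcing relation of \cite[Section 5]{BGV}. For a condition $q$ and a tuple $\bar u$, we write
\[q\Vdash_\Gamma\Ind(\bar u)\]
if $\bar u\in\Gamma(q)$, and $\bar u$ is independent in $\Gamma_g(\Omega)$ for every total $g\supseteq q$ which respects the frame.

\begin{proposition}\label{prop:basis}
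If $E$ has room, then there are a condition $e$ with $\dom e\subseteq E$ and a tuple $\bar w$ of length $f(\dim E)$ such that $e\Vdash_\Gamma\Ind(\bar w)$.
\end{proposition}
\begin{proof}
Suppose not. Let $(\bar w_s)_{s\in\omega}$ list the tuples of numbers of length $f(\dim E)$, each infinitely often. We build conditions $p=p_0\subseteq p_1\subseteq\cdots$ with domains in $E$.

If $\bar w_s\in\Gamma(p_s)$, then $\bar w_s$ is dependent in $\Gamma_g(\Omega)$ for some total $g\supseteq p_s$ which respects the frame. A finite $\delta\subseteq D(g)$ witnesses the dependence. By Proposition~\ref{prop:move}, we can choose $p_{s+1}\supseteq p_s$ with domain in $E$ and with $\delta\subseteq D(p_{s+1})$. At every stage we also make sure that the $s$-th element of $E$ has a name.

The union $h$ of the $p_s$ is a naming with domain $E$, and every tuple of length $f(\dim E)$ in $\Gamma_h(E)$ is dependent. This contradicts the definition of $f$.
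\end{proof}

\begin{proposition}\label{prop:one-sided}
Let $C\subseteq E$ have room, and let $e$ and $\bar w$ be as in Proposition~\ref{prop:basis}. Suppose that a total $g\supseteq e$ respects the frame, and $A$ is a flat with $A\cap E=C$. Then
\[\Gamma_g(A)\cap\Gamma_g(E)=\Gamma_g(C).\]
\end{proposition}
\begin{proof}
Suppose that $u$ belongs to the left side but not to $\Gamma_g(C)$. Take a basis $\bar c$ of $\Gamma_g(C)$, and extend $\bar cu$ to a basis $\bar cu\bar v$ of $\Gamma_g(E)$. Choose a condition $q$ with $e\subseteq q\subseteq g$ so large that:
\begin{itemize}
\item $\bar c\in\Gamma(q\res C)$ and $u\in\Gamma(q\res A)$;
\item $\bar w\subseteq\acl(\bar cu\bar v)$ in the output of every input whose diagram contains $D(q\res E)$.
\end{itemize}
Proposition~\ref{prop:move}, applied to $q\res A$, gives a condition $q'\supseteq q\res C$ with domain in $C$ such that $u\in\Gamma(q')$. The numbers which were moved were names of elements of $A\setminus E$. Hence $(q\res E)\cup q'$ is a condition. Extend it to a total $h$ which respects the frame.

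Since $e\subseteq h$, the tuple $\bar w$ is independent in $\Gamma_h(\Omega)$. It lies in the closure of the tuple $\bar cu\bar v$, which has the same length. Therefore $\bar cu$ is independent. But $\bar cu$ lies in $\Gamma_h(C)$, whose dimension is the length of $\bar c$. This is impossible.
\end{proof}

Proposition~\ref{prop:one-sided} applies to one prepared flat $E$. To treat all flats at once, we withdraw the names which $e$ uses outside $C$. This leaves us free to insert $e$ wherever it is needed.

Let us say that a total naming $g$ \emph{separates over $C$ up to $n$} if
\[\Gamma_g(A)\cap\Gamma_g(B)=\Gamma_g(C)\]
for all flats $A$ and $B$ with $A\cap B=C$ and $\dim B\leq n$. A frame has this property if every total naming which respects it does. The property passes to refinements.

\begin{theorem}\label{th:separation}
Suppose that $C$ has room for $(p,N)$, and $n\in\omega$. Then $(p,N)$ has a refinement $(p',N')$ which separates over $C$ up to $n$, and for which $p'\setminus p$ is finite and $\dom p'\subseteq C$.
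\end{theorem}
\begin{proof}
By $(\dagger)$, there is a flat $E\supseteq C$ such that $\dim E\geq n$ and $E\setminus C$ is infinite. Take $e$ and $\bar w$ from Proposition~\ref{prop:basis}, and put
\[p'=e\res C,\qquad N'=N\setminus\ran e.\]
Let a total $g$ respect $(p',N')$, let $A\cap B=C$ with $\dim B\leq n$, and let $u\in\Gamma_g(A)\cap\Gamma_g(B)$. Fix a finite $q\subseteq g\res B$ with $u\in\Gamma(q)$.

Choose an automorphism $\sigma$ of $\Omega$ which fixes $C$ pointwise and sends a basis of $E$ over $C$ to a tuple independent over $A$. Put $E'=\sigma(E)$ and $e'=e\sigma^{-1}$. Then $E'\cap A=C$. Also $e'\Vdash_\Gamma\Ind(\bar w)$ in the frame $(p,N)$, because composition with $\sigma$ does not change diagrams.

There is an elementary map $\tau\colon B\to E'$ which fixes $C$ pointwise. The automorphisms of $E'$ over $C$ act transitively on the infinite set $E'\setminus C$. So by Neumann's Lemma we may suppose that $\tau(\dom q\setminus C)$ is disjoint from $\dom e'$.

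Consider the union of $g\res A$, $e'$, and $q\tau^{-1}$. On $C$, all three are restrictions of $g$. Outside $C$, their domains are pairwise disjoint. Their ranges outside $C$ are pairwise disjoint as well: they lie in $g(A\setminus C)$, $\omega\setminus\ran g$, and $g(B\setminus C)$, respectively. So the union is a naming. It leaves infinitely many numbers of $N$ unused, and hence extends to a total $h$ which respects $(p,N)$.

Now $u\in\Gamma_g(A)=\Gamma_h(A)$, and $u\in\Gamma(q\tau^{-1})$ gives $u\in\Gamma_h(E')$. By Proposition~\ref{prop:one-sided}, $u\in\Gamma_h(C)=\Gamma_g(C)$.
\end{proof}

\begin{corollary}\label{cor:chain}
For any flats $C_0\subseteq C_1\subseteq\dots\subseteq C_m$ and any $n$, there is a total naming which separates over each $C_j$ up to $n$.
\end{corollary}
\begin{proof}
Start with the frame $(\emptyset,\omega)$, and apply Theorem~\ref{th:separation} to $C_0,\dots,C_m$ in turn. At each step the current naming is finite and its domain lies in the next flat, so that flat has room. Take any total naming which respects the last frame.
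\end{proof}

\section{Dependent cubes}\label{sect:cubes}

In a pregeometry, we call a finite indexed family \emph{dependent} if its rank is less than the number of indices. Write $[m]=\{1,\dots,m\}$. The next proposition turns dependence along lines into dependence on cubes. Its proof is a version for ranks of the repeated use of the Cauchy--Schwarz inequality in additive combinatorics, see \cite{Gow01}.

\begin{proposition}\label{prop:cubes}
Let $s_0,\dots,s_r$ be distinct elements of a field $F$, where $r\geq1$, and put $m=2^r-1$. There are non-zero scalars $\lambda_{i,l}\in F$, for $0\leq i\leq r$ and $l\in[m]$, with the following property.

Let $w$ be a map from an $F$-vector space $G$ into a modular pregeometry, such that the family $(w(x+s_iy))_{0\leq i\leq r}$ is dependent for all $x,y\in G$. Then for all $x,h_1,\dots,h_m\in G$, at least one of the families
\[Q_i=\Bigl(w\bigl(x+\sum_{l\in I}\lambda_{i,l}h_l\bigr)\Bigr)_{I\subseteq[m]},\qquad 0\leq i\leq r,\]
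is dependent.
\end{proposition}
\begin{proof}
Partition $[m]$ into the blocks $B_j=\{2^j,\dots,2^{j+1}-1\}$, $j<r$, and put $B_r=\emptyset$. For $l\in B_j$, let $\mu_{i,l}=s_i-s_j$. Let $\lambda_{i,l}=\mu_{i,l}$ if $l\notin B_i$, and $\lambda_{i,l}=1$ if $l\in B_i$. Put
\[z_i(I)=x+\sum_{l\in I}\mu_{i,l}h_l.\]
Then $z_i(I)$ depends only on $I\setminus B_i$. For $I$ disjoint from $B_i$, the element $w(z_i(I))$ is the member of $Q_i$ with index $I$.

Suppose that every $Q_i$ is independent. We show by induction on $j\leq r$ that, for every $J\subseteq[m]\setminus[2^j-1]$, the family
\[\mathcal F(j,J)=\bigl(w(z_i(I\cup J))\bigr)_{j\leq i\leq r,\ I\subseteq[2^j-1]}\]
is dependent. Since $\mathcal F(r,\emptyset)=Q_r$, this will be a contradiction.

For $j=0$, note that $z_i(J)=x'+s_iy'$, where $y'=\sum_{l\in J}h_l$ and $x'$ does not depend on $i$. So the hypothesis on $w$ applies.

Assume the statement for some $j<r$, and fix $J\subseteq[m]\setminus[2^{j+1}-1]$. For $H\subseteq B_j$, the family $\mathcal F(j,H\cup J)$ splits into the part $X$ with $i=j$ and the part $Y_H$ with $i>j$. The part $X$ does not depend on $H$. It is a subfamily of $Q_j$, so it is independent, of rank $2^{2^j-1}$. The families $Y_H$ together form $\mathcal F(j+1,J)$.

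Suppose that $\mathcal F(j+1,J)$ is independent. Then $X$ and $Y_H$ are each independent, while together they are dependent. By \eqref{eq:modular}, there is $u_H\in\cl X\cap\cl Y_H$ outside $\cl\emptyset$. The elements $u_H$ lie in the closures of disjoint parts of an independent family, so they are independent. There are $2^{2^j}$ of them, and all lie in $\cl X$. This exceeds the rank of $X$. Hence $\mathcal F(j+1,J)$ is dependent.
\end{proof}

\section{The case $ACF\nleq_c VS$}\label{sect:acf}

\begin{theorem}\label{th:acf}
Let $T'$ be a model complete, locally modular, strongly minimal theory. Then $ACF_\ell\nlecont\Mod(T')$ for every characteristic $\ell$. In particular, $ACF\nleq_c VS$.
\end{theorem}

Suppose that there is such an embedding $\Gamma$, and keep the notation of Section~\ref{sect:intersections}. Let $K$ be the field $\Omega$, let $K_0$ be its subfield $C_0$, and put $\nu=1$. Write $\gen X$ for the least flat containing $X$. With a view to Section~\ref{sect:general}, we use only $(\dagger)$ and the following two facts.
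\begin{itemize}
\item[(K1)] $K_0$ is an infinite subfield of $K$. If $X\subseteq K$ is finite and $y\in K$ is algebraic over the field $K_0(X)$, then $\gen y\subseteq\gen X$.
\item[(K2)] For every flat $C$ and $x\in K$, we have $\dim\gen{C,x}\leq\dim C+\nu$. Equality holds for some $x$, and any two such $x$ are conjugate under an automorphism of $\Omega$ which fixes $C$ pointwise.
\end{itemize}

Call $\bar x\in K^n$ \emph{generic over $C$} if $\dim\gen{C,\bar x}=\dim C+n\nu$. The usual rules follow by counting dimensions. A tuple $\bar x\bar y$ is generic over $C$ iff $\bar x$ is generic over $C$ and $\bar y$ is generic over $\gen{C,\bar x}$. The entries of a generic tuple are algebraically independent over $K_0$. If $\bar x$ is generic over $C$ and $C'\subseteq C$ is a flat, then $\bar x$ is generic over $C'$, and $\gen{C',\bar x}\cap C=C'$.

The next proposition is the only place where we need multiplication of two variables. It expresses the familiar fact that a curve which generates a group witnesses a failure of modularity, cf.\ \cite{HP87}.

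\begin{proposition}\label{prop:twist}
Let $e_1,\dots,e_n$ be distinct positive integers which are non-zero in $K$, let $\lambda\in K_0\setminus\{0\}$, and put $\theta(t)=(\lambda t^{e_1},\dots,\lambda t^{e_n})$. If $(\bar x,t)\in K^{n+1}$ is generic over a flat $C$, then
\[\gen{C,\bar x}\cap\gen{C,\bar x+\theta(t)}=C.\]
\end{proposition}
\begin{proof}
For $(\bar z,t)$ generic over $C$ and $\varepsilon=\pm1$, put
\[H^\varepsilon(\bar z)=\gen{C,\bar z}\cap\gen{C,\bar z+\varepsilon\theta(t)}.\]
This set does not depend on $t$. Indeed, by (K2), any two choices of $t$ are conjugate by an automorphism which fixes $\gen{C,\bar z}$ pointwise. The tuple $(\bar z+\varepsilon\theta(t),t)$ is again generic over $C$, and therefore
\[H^\varepsilon(\bar z)=H^{-\varepsilon}(\bar z+\varepsilon\theta(t)).\]
Take $(t_1,\dots,t_{2n})$ generic over $\gen{C,\bar x}$, and put
\[\bar x'=\bar x+\theta(t_1)-\theta(t_2)+\dots+\theta(t_{2n-1})-\theta(t_{2n}).\]
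Applying the last equality $2n$ times, we get $H^{+1}(\bar x)=H^{+1}(\bar x')$.

The polynomials $\sum_{j=1}^nX_j^{e_i}$, for $i\in[n]$, have Jacobian $\det(e_iX_j^{e_i-1})$. It is non-zero, since the monomials in its expansion are distinct. So these polynomials are algebraically independent, and $t_1,t_3,\dots,t_{2n-1}$ are algebraic over the field generated by $K_0$ and $\theta(t_1)+\theta(t_3)+\dots+\theta(t_{2n-1})$. By (K1), $\bar x'$ is generic over $\gen{C,\bar x,t_2,t_4,\dots,t_{2n}}$, and hence over $\gen{C,\bar x}$. We conclude that
\[H^{+1}(\bar x)\subseteq\gen{C,\bar x}\cap\gen{C,\bar x'}=C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acf}]
Put $r=f(\dim C_0+2\nu)$ and $m=2^r-1$. Fix distinct $s_0,\dots,s_r\in K_0$, and let $\lambda_{i,l}\in K_0$ be given by Proposition~\ref{prop:cubes}. Take $(t_1,\dots,t_m)$ generic over $C_0$, and put
\[C_j=\gen{t_1,\dots,t_j},\qquad b=f(\dim C_m),\qquad n=2^mb.\]
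By Corollary~\ref{cor:chain}, there is a total naming $g$ which separates over each $C_j$ up to $\dim C_m+n\nu$. We compute ranks in $\Gamma_g(\Omega)$ with the closure $\cl X=\acl(X\cup\Gamma_g(C_0))$. This pregeometry is modular, since $f(\dim C_0)\geq1$.

For each $z\in K$, choose $w(z)\in\Gamma_g(\gen z)$. As $f$ is strictly increasing, we may take $w(z)\notin\Gamma_g(C_0)$ whenever $\gen z\neq C_0$. For any $x,y\in K$, the $r+1$ elements $w(x+s_iy)$ lie in $\Gamma_g(\gen{x,y})$, which has dimension at most $r$. So Proposition~\ref{prop:cubes} applies to $w$, with $G=K$ and $F=K_0$.

Take a tuple $(x_a)_{a\in[(r+1)n]}$ generic over $C_m$, and distinct positive integers $e_a$ which are non-zero in $K$. For each $a$, apply Proposition~\ref{prop:cubes} with $x=x_a$ and $h_l=t_l^{e_a}$. Some index $i$ gives a dependent family for at least $n$ values of $a$. We may suppose that these include $a=1,\dots,n$. Write $\lambda_l=\lambda_{i,l}$ and $\bar x=(x_1,\dots,x_n)$. For $\bar z\in K^n$ and $j\leq m$, put
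\[X_j(\bar z)=\Bigl\{w\bigl(z_a+\sum_{l\in I}\lambda_lt_l^{e_a}\bigr)\Bigm| a\in[n],\ I\subseteq[j]\Bigr\}.\]
The set $X_m(\bar x)$ is the union of $n$ dependent families with $2^m$ indices each. Hence
\begin{equation}\label{eq:upper}
\rk X_m(\bar x)\leq2^mn-n.
\end{equation}

\begin{claim}\label{claim:lower}
If $\bar z$ is generic over $C_j$, then $\rk X_j(\bar z)\geq2^jn-(2^j-1)b$.
\end{claim}

We argue by induction on $j$. Let $j=0$. We have $\gen{z_1,\dots,z_{a-1}}\cap\gen{z_a}=C_0$, so separation gives $w(z_a)\notin\Gamma_g(\gen{z_1,\dots,z_{a-1}})$. Thus $w(z_1),\dots,w(z_n)$ are independent.

Now let $\bar z$ be generic over $C_{j+1}$, and put $z'_a=z_a+\lambda_{j+1}t_{j+1}^{e_a}$. Both $\bar z$ and $\bar z'$ are generic over $C_j$, and
\[X_{j+1}(\bar z)=X_j(\bar z)\cup X_j(\bar z').\]
The two sets on the right lie in $\Gamma_g(\gen{C_j,\bar z})$ and $\Gamma_g(\gen{C_j,\bar z'})$, respectively. By Proposition~\ref{prop:twist}, these two flats intersect in $C_j$. By separation, their outputs intersect in $\Gamma_g(C_j)$, which has rank at most $b$. So \eqref{eq:modular} yields
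\[\rk X_{j+1}(\bar z)\geq2\bigl(2^jn-(2^j-1)b\bigr)-b=2^{j+1}n-(2^{j+1}-1)b.\]
This proves the claim.

Claim~\ref{claim:lower} and \eqref{eq:upper} give $n\leq(2^m-1)b$, contrary to the choice of $n$.
\end{proof}

\section{The general case}\label{sect:general}

\begin{theorem}\label{th:general}
Let $T$ and $T'$ be strongly minimal theories. Suppose that a model of $T$ interprets an infinite field, possibly with parameters, and that $T'$ is model complete and locally modular. Then $\Mod(T)\nlecont\Mod(T')$.
\end{theorem}
\begin{proof}
Suppose that there is an embedding. Since $\Omega$ is saturated, it interprets an infinite field $K$. No infinite field is $\aleph_0$-categorical, so $T$ is not $\aleph_0$-categorical. By the Ryll-Nardzewski Theorem, some finite subset of $\Omega$ has infinite closure. Hence we can choose $C_0$ as in Section~\ref{sect:intersections}, containing the parameters which define $K$. Let $K_0\subseteq K$ be the field interpreted in the model $C_0$, and let $\nu\geq1$ be the Morley rank of $K$. For $X\subseteq\Omega^{eq}$, put
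\[\gen X=\Omega\cap\acl^{eq}(C_0\cup X).\]
It suffices to verify (K1), (K2), and $(\dagger)$, because then the proofs of Section~\ref{sect:acf} apply word for word.

We use two classical facts. First, a strongly minimal theory in which $\acl(\emptyset)$ is infinite has weak elimination of imaginaries \cite[Section 8.4]{TZ12}. Applied with constants for $C_0$, this shows that each element of $\Omega^{eq}$ is interalgebraic over $C_0$ with a finite tuple from $\Omega$. Second, an infinite field interpreted in an $\omega$-stable theory has Morley degree one \cite[Section 7.2]{Mar02}.

By the first fact, $\gen X$ is a flat for finite $X$, and $X\subseteq\acl^{eq}(\gen X)$. Property (K1) is clear. Moreover, for a flat $C$ and $x\in K$, the number $\dim\gen{C,x}-\dim C$ is the Morley rank of $x$ over $C$. By the second fact, there is exactly one type over $C$ of an element of $K$ of rank $\nu$. Since $\Omega$ has infinite dimension over $C$, this type is realized, and its realizations are conjugate over $C$. This is (K2).

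For $(\dagger)$, let $x$ be generic over $C$, and put $E=\gen{C,x}$. For each $c\in K_0$, the element $x+c$ is generic over $C$, and $\gen{C,x+c}=E$. So there is an automorphism of $\Omega$ which fixes $C$ pointwise and sends $x$ to $x+c$, and it preserves $E$. As $E$ is a model and $x\in\acl^{eq}(E)$, the element $x$ is definable over $E$. Hence different $c$ give different permutations of $E\setminus C$. Therefore $E\setminus C$ is infinite.
\end{proof}

A strongly minimal structure which is not locally modular interprets an infinite field if it is a Zariski geometry \cite{HZ96}, or if it is interpretable in an algebraically closed field \cite[Corollary 11.6]{CHY}. We obtain the following.

\begin{corollary}
Let $T$ be the theory of a strongly minimal structure of one of these two kinds. If $\Mod(T)\leq_c\Mod(T')$ for some model complete, locally modular, strongly minimal $T'$, then $T$ is locally modular.
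\end{corollary}

\begin{remark*}
It is enough for $\Gamma$ to be an embedding on the models of finite dimension. In that case $\Gamma_g(\Omega)$ is still a model of $T'$, being the union of an elementary chain, and no proof changes. For example, the algebraically closed fields of characteristic zero and finite transcendence degree do not embed in $VS$.
\end{remark*}

\section{Embeddings between classes of vector spaces}\label{sect:vs}

In this section we show that, as far as the existence of embeddings is concerned, nothing can do better than extension of scalars followed by restriction of scalars.

\begin{theorem}\label{th:vs}
Let $F$ and $k$ be countably infinite fields. Then $VS_F\lecont VS_k$ iff $F$ embeds in a finite extension of $k$.
\end{theorem}

One direction is a direct construction.

\begin{proposition}\label{prop:tensor}
Suppose that $F\subseteq L$, where $L$ is a finite extension of $k$. Then $VS_F\lecont VS_k$. If the three fields, the two inclusions, and some basis of $L$ over $F$ are computable, then $VS_F\leq_cVS_k$.
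\end{proposition}
\begin{proof}
Send $V$ to the $k$-space $V\otimes_FL$, which has dimension $[L:k]\cdot\dim V$. Fix a basis $(b_i)$ of $L$ over $F$. Every element of the output has a unique expression $\sum_iv_i\otimes b_i$, and we represent it by the code of the finite set $\{(i,v_i)\mid v_i\neq0\}$. A basic sentence about such codes is equivalent to a finite Boolean combination of linear equations among the $v_i$. So the map is given by an operator. Under the additional assumptions, this operator is c.e.
\end{proof}

For the converse, suppose that $\Gamma\colon VS_F\lecont VS_k$. Now $\Omega$ is an $F$-space, and the flats are subspaces. Our plan is to find a copy of the projective plane over $F$ among the subspaces of an output.

Consider a frame $(p,N)$ such that $C=\dom p$ is a flat and the frame separates over $C$ up to $\dim C+1$. In what follows, all total namings respect the frame under discussion. The space $W=\Gamma_g(C)$ is the same for all of them. For $A\supseteq C$, put $\bG_g(A)=\Gamma_g(A)/W$.

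A \emph{point} is a flat of dimension $\dim C+1$ containing $C$. Separation says that
\begin{equation}\label{eq:points}
\bG_g(A)\cap\bG_g(B)=0\quad\text{for every flat $A\supseteq C$ and every point $B\nsubseteq A$.}
\end{equation}
A \emph{triad} is a triple $\tau=(A_1,A_2,A_3)$ of distinct points with $A_3\subseteq A_1+A_2$. This notion is symmetric in the three points. Put
\[R_g(\tau)=\{(u_1,u_2,u_3)\mid u_i\in\bG_g(A_i),\ u_1+u_2+u_3=0\}.\]
By \eqref{eq:points}, each of the three projections of $R_g(\tau)$ is injective. The \emph{degree} of the frame is the maximum of $\dim R_g(\tau)$ over all $g$ and $\tau$. It is at most $f(\dim C+1)$. We call the frame a \emph{base over $C$} if its degree does not drop when finitely many numbers are removed from $N$.

\begin{proposition}\label{prop:base}
There is a base of positive degree.
\end{proposition}
\begin{proof}
If $C$ has room for a frame, then the frame has a refinement which is a base over $C$. Indeed, apply Theorem~\ref{th:separation}. Then name the rest of $C$, leaving infinitely many of the available numbers unused. Finally, remove a finite set of numbers so as to minimize the degree.

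Suppose that all bases have degree zero. Put $r=f(\dim C_0+2)$ and $m=2^r-1$. Take $h_1,\dots,h_m$ independent over $C_0$, and let $C_j=C_0+Fh_1+\dots+Fh_j$. The flat $C_{j+1}$ has room for any base over $C_j$. So, starting from $(\emptyset,\omega)$, we get successively refining bases over $C_0,\dots,C_m$. Let $g$ respect all of them. For $z\in\Omega$, choose $w(z)\in\Gamma_g(C_0+Fz)$, outside $\Gamma_g(C_0)$ if $z\notin C_0$.

Fix any non-zero $\lambda_1,\dots,\lambda_m\in F$. We show by induction on $j$ that for $z\notin C_j$ the family
\[\Bigl(w\bigl(z+\sum_{l\in I}\lambda_lh_l\bigr)\Bigr)_{I\subseteq[j]}\]
is linearly independent modulo $\Gamma_g(C_j)$. For $j=0$, this is the choice of $w$. Let $z\notin C_{j+1}$, and put $z'=z+\lambda_{j+1}h_{j+1}$. A linear combination of the family for $j+1$ has the form $u+u'$, where $u$ and $u'$ are combinations of the families for $(j,z)$ and $(j,z')$. Suppose that $u+u'\in\Gamma_g(C_{j+1})$. The flats $C_j+Fz$, $C_j+Fz'$, $C_{j+1}$ form a triad over $C_j$. As the degree is zero, $u,u'\in\Gamma_g(C_j)$. By the induction hypothesis, all coefficients vanish.

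On the other hand, for $x,y\in\Omega$, all the vectors $w(x+sy)$ with $s\in F$ lie in a space of dimension at most $r$. So the case $j=m$ contradicts Proposition~\ref{prop:cubes}.
\end{proof}

Fix a base $(p,N)$ over $C$ of degree $d\geq1$. A \emph{witness} for a triad $\tau=(A_1,A_2,A_3)$ is a condition $q$ with $\dom q\subseteq A_1+A_2$, together with three $d$-tuples $\bar u_1,\bar u_2,\bar u_3$, such that:
\begin{itemize}
\item $\bar u_i\in\Gamma(q\res A_i)$ for $i=1,2,3$;
\item $\Gamma(q)$ contains the $d$ equations $\bar u_1+\bar u_2+\bar u_3=0$;
\item $\bar u_1$ is independent modulo $W$ for some total $g\supseteq q$.
\end{itemize}
If $\dim R_g(\tau)=d$, then $g$ contains a witness for $\tau$: lift a basis of $R_g(\tau)$, and adjust $\bar u_3$ by elements of $W$. By the definition of a base, there are witnesses which avoid any given finite subset of $N$.

\begin{proposition}\label{prop:robust}
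Let $q$ be a witness for $\tau$. For every total $g'\supseteq q$ and each $i$, the tuple $\bar u_i$ gives a basis of the $i$-th projection of $R_{g'}(\tau)$.
\end{proposition}
\begin{proof}
For $\kappa\in k^d$ and any total naming extending $q$, the statements $\kappa\cdot\bar u_i\in W$, for $i=1,2,3$, are equivalent by \eqref{eq:points}. Since $\dim R_{g'}(\tau)\leq d$, it suffices to show that $\bar u_1$ is independent modulo $W$ under $g'$.

Let $g\supseteq q$ be as in the definition of a witness. Suppose that $\kappa\neq0$ and $\kappa\cdot\bar u_1\in W$ under $g'$. This equation is supported by a condition $q_1\subseteq g'\res A_1$. Extend $q\cup q_1$ to a total $g_1$, taking all new names from the infinite set $N\setminus g(A_1)$. Let $g_2$ agree with $g$ on $A_1$ and with $g_1$ elsewhere. Then $g_2$ is a total naming which extends $q$, and it agrees with $g_1$ on $A_2$.

Under $g_1$, we have $\kappa\cdot\bar u_1\in W$, and hence $\kappa\cdot\bar u_2\in W$. The latter depends only on the naming of $A_2$, so it holds under $g_2$. Then $\kappa\cdot\bar u_1\in W$ under $g_2$, and therefore under $g$. This contradicts the choice of $g$.
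\end{proof}

In particular, the notion of a witness is symmetric in the three points. If $\sigma$ is an automorphism of $\Omega$ which fixes $C$ pointwise, then $q\sigma^{-1}$ is a witness for $\sigma(\tau)$, with the same tuples.

\begin{proposition}\label{prop:place}
Let $q$ be a witness for $\tau$, let $\tau'=(A_1',A_2',A_3')$ be a triad, and let $Z\subseteq\Omega\setminus C$ be finite. There is an automorphism $\sigma$ fixing $C$ pointwise such that $\sigma(\tau)=\tau'$ and $\sigma(\dom q)\cap Z=\emptyset$. If $A_1'=A_1$ and $Z\cap A_1=\emptyset$, then $\sigma$ can be chosen to fix $A_1$ pointwise.
\end{proposition}
\begin{proof}
Choose $x\in A_1\setminus C$ and $y\in A_2\setminus C$ with $x+y\in A_3$. Choose $x',y'$ in the same way for $\tau'$, with $x'=x$ in the second statement. For any $c_1,c_2\in C$, there is an automorphism $\sigma$ over $C$ with $\sigma(x)=x'+c_1$ and $\sigma(y)=y'+c_2$. It sends $\tau$ to $\tau'$.

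The image of an element of $A_1\setminus C$ depends injectively on $c_1$. For fixed $c_1$, the image of an element of $(A_1+A_2)\setminus A_1$ depends injectively on $c_2$. Since $C$ is infinite and $\dom q\setminus C$ is finite, we can choose first $c_1$ and then $c_2$ so as to avoid $Z$. In the second statement, take $c_1=0$.
\end{proof}

\begin{proposition}\label{prop:plane}
There are a total naming $g$ and $d$-dimensional subspaces $\Lambda(A)\subseteq\bG_g(A)$, one for each point $A$, such that $\Lambda(A_3)\subseteq\Lambda(A_1)+\Lambda(A_2)$ for every triad $(A_1,A_2,A_3)$.
\end{proposition}
\begin{proof}
List the triads, and build $g$ as the union of a chain of conditions. At each step, take a witness whose names outside $C$ are still unused. By Proposition~\ref{prop:place}, move it onto the next triad, away from the finitely many elements of $\Omega\setminus C$ which are already named. Then name the next element of $\Omega$. In the end, $g$ contains a witness for every triad, and these witnesses are pairwise disjoint outside $C$. By Proposition~\ref{prop:robust}, $\dim R_g(\tau)=d$ for all $\tau$.

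It remains to show that if two different triads $\tau$ and $\tau'$ contain a point $A$, then $R_g(\tau)$ and $R_g(\tau')$ have the same projection to $\bG_g(A)$. We then let $\Lambda(A)$ be this projection.

Reorder the triads so that $A$ comes first. Let $q$ and $q'$ be their witnesses, with tuples $\bar u$ and $\bar u'$ at $A$. By Proposition~\ref{prop:place}, we can move $q'$ to a witness $q''$ for $\tau$, fixing $A$ pointwise and avoiding $\dom q\setminus A$. Then $(g\res A)\cup q\cup q''$ is a naming, and it extends to a total $h$. By Proposition~\ref{prop:robust}, both $\bar u$ and $\bar u'$ give bases of the first projection of $R_h(\tau)$. So they span the same subspace of $\bG_h(A)=\bG_g(A)$, as required.
\end{proof}

The last step is the classical coordinatization of von Staudt, with matrices in place of scalars, cf.\ \cite{KPY23}.

\begin{proof}[Proof of Theorem~\ref{th:vs}]
By Proposition~\ref{prop:tensor}, only the implication from left to right remains. Let $g$ and $\Lambda$ be as in Proposition~\ref{prop:plane}. Take $x_1,x_2,x_3$ independent over $C$, and write $[\alpha:\beta:\gamma]$ for the point $C+F(\alpha x_1+\beta x_2+\gamma x_3)$. Put $\Lambda_i=\Lambda(C+Fx_i)$. By \eqref{eq:points}, the sum $\Lambda_1+\Lambda_2+\Lambda_3$ is direct.

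For $\alpha\in F$, the space $\Lambda[1:\alpha:0]$ lies in $\Lambda_1\oplus\Lambda_2$, has dimension $d$, and meets $\Lambda_2$ trivially. So it is the graph of a $k$-linear map $\rho(\alpha)\colon\Lambda_1\to\Lambda_2$. Similarly, $\Lambda[1:0:\beta]$ is the graph of a map $\rho'(\beta)\colon\Lambda_1\to\Lambda_3$, and $\Lambda[0:1:\mu]$ is the graph of a map $\rho''(\mu)\colon\Lambda_2\to\Lambda_3$. All three maps are zero at $0$. By \eqref{eq:points}, $\rho(1)$ and $\rho'(1)$ are isomorphisms. We use them to identify the three spaces, so that $\rho(1)=\rho'(1)=\mathrm{id}$.

The point $[1:\alpha:\beta]$ lies on the line through $[1:\alpha:0]$ and $[0:0:1]$, and also on the line through $[1:0:\beta]$ and $[0:1:0]$. Comparing dimensions, we get
\[\Lambda[1:\alpha:\beta]=\{(v,\rho(\alpha)v,\rho'(\beta)v)\mid v\in\Lambda_1\}.\]
The point $[1:\alpha:\beta+\mu\alpha]$ lies on the line through $[1:0:\beta]$ and $[0:1:\mu]$. Hence
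\[\rho'(\beta+\mu\alpha)=\rho'(\beta)+\rho''(\mu)\rho(\alpha).\]
Setting $\beta=0$ and $\alpha=1$ gives $\rho''=\rho'$. Setting $\beta=0$ and $\mu=1$ then gives $\rho'=\rho$. So $\rho$ is a unital ring homomorphism from $F$ to $\mathrm{End}_k(\Lambda_1)$.

The $k$-algebra generated by $\rho(F)$ is non-zero, commutative, and finite dimensional. Its quotient by a maximal ideal is a finite extension of $k$, and $F$ embeds in it.
\end{proof}

For instance, all number fields give the same $c$-degree, $VS_\Q<_cVS_{\Q(t)}$, and fields of different characteristics give incomparable classes.

\begin{corollary}
Every countable partial order embeds in the $c$-degrees of the classes $VS_F$, where $F$ ranges over the computable algebraic extensions of $\Q$. All these classes have the same $tc$-degree.
\end{corollary}
\begin{proof}
For a computable set $X$ of primes, let $F_X$ be the computable field generated by the square roots of the members of $X$. If $X\setminus Y$ is finite, then Proposition~\ref{prop:tensor}, with $L=F_{X\cup Y}$, gives $VS_{F_X}\leq_cVS_{F_Y}$. If $X\setminus Y$ is infinite, then no finite extension of $F_Y$ contains square roots of all members of $X$. In this case $VS_{F_X}\nleq_cVS_{F_Y}$ by Theorem~\ref{th:vs}.

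The computable sets of primes modulo finite sets form a countable atomless Boolean algebra, and every countable partial order embeds in it. The last statement was shown in Section~\ref{subsect:background}.
\end{proof}

Two questions are not answered here. We do not know whether $VS\leq_cACF$. We also do not know whether, in Theorem~\ref{th:general}, it suffices to assume that $T$ is not locally modular. The test case is Hrushovski's strongly minimal set \cite{Hru93}, which interprets no infinite group.

\end{document}
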